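\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{lemr}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ue}{\mathbf u}
\newcommand{\ve}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\fe}{\mathbf f}
\newcommand{\A}{\mathbf A}
\newcommand{\Ub}{\mathbf U}
\newcommand{\ov}{\boldsymbol\omega}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{A short proof of the existence of steady Navier--Stokes flows
in exterior axially symmetric 3D domains\footnote{{\it Mathematics Subject
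Classification}: 35Q30, 76D03, 76D05. {\it Key words}: Leray's flux problem,
exterior domain, axial symmetry, total head pressure.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korobkov, Pileckas and Russo proved that the steady Navier--Stokes problem in
an exterior axially symmetric domain is solvable for axially symmetric data
with arbitrary fluxes. We give a short proof of their theorem, in which the
equations are tested with a truncation of the total head pressure. It uses
neither the Morse--Sard theorem, nor Bernoulli's law on stream lines, nor the
existence theorem for bounded domains.
\end{abstract}

\section{Introduction}

Let $\Omega_1,\dots,\Omega_N\subset\R^3$ be bounded domains with disjoint
closures and connected $C^2$ boundaries $\Gamma_j$. In the exterior domain
\begin{equation}\label{Omega}
\Omega=\R^3\setminus\bigcup_{j=1}^N\overline\Omega_j
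\end{equation}
we seek a velocity $\ue$ and a pressure $p$ such that
\begin{equation}\label{NS}
\left\{\begin{array}{rcll}
-\nu\Delta\ue+(\ue\cdot\nabla)\ue+\nabla p&=&\fe&\text{in }\Omega,\\[2pt]
\dv\ue&=&0&\text{in }\Omega,\\[2pt]
\ue&=&\mathbf a&\text{on }\partial\Omega,\\[2pt]
\ue(x)&\to&\ue_0&\text{as }|x|\to\infty.
\end{array}\right.
\end{equation}
The viscosity $\nu>0$, the force $\fe$, the boundary value $\mathbf a$ and the
constant vector $\ue_0$ are given. With $\mathbf n$ the unit normal pointing
out of $\Omega$, put
\begin{equation}\label{flux}
\F_j=\int_{\Gamma_j}\mathbf a\cdot\mathbf n\,dS,\qquad j=1,\dots,N.
\end{equation}
When all these fluxes vanish, Leray \cite{Leray} found a solution with
\begin{equation}\label{DI}
\int_\Omega|\nabla\ue|^2\,dx<\infty .
\end{equation}
His theory was developed by Finn \cite{Finn} and Ladyzhenskaya \cite{Lad}, and
it covers small fluxes as well; see \cite{Galdi}. For large fluxes in a general
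domain the problem is, as far as we know, open.

Let $r,\theta,z$ be cylindrical coordinates about the $x_3$-axis. A function is
{\it axially symmetric} if it is independent of $\theta$. A vector field is
axially symmetric if its three cylindrical components are, and it has {\it no
swirl} if its $\theta$-component is zero. We give a new proof of the following
theorem of Korobkov, Pileckas and Russo \cite{KPRext}.

\begin{theo}\label{main}
Let the domain \eqref{Omega} be axially symmetric, let $\ue_0$ be parallel to
the axis, and let $\fe\in W^{1,2}(\Omega)\cap L^{6/5}(\Omega)$ and
$\mathbf a\in W^{3/2,2}(\partial\Omega)$ be axially symmetric. Then problem
\eqref{NS} has an axially symmetric weak solution satisfying \eqref{DI}. If
$\mathbf a$ and $\fe$ have no swirl, the solution can be chosen with no swirl.
\end{theo}

The proof in \cite{KPRext} starts from the same authors' solution of Leray's
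problem in bounded domains \cite{KPRann}. It then studies the stream lines of a
limiting Euler flow by means of the Sobolev Morse--Sard theorem \cite{BKK},
Kronrod's trees, a Hardy space estimate of the pressure and a Bernoulli law on
continua. The contradiction requires surfaces built in a very thin boundary
layer, three cases according to the position of the maximum of the total head
pressure, and a further argument for $\ue_0\ne\mathbf 0$.

Simplifications are known in related settings. Korobkov, Lyu and Weng
\cite{KLW} treat helical flows without the Bernoulli law. The monograph
\cite{KPRbook} has a simplified proof for bounded plane domains, but keeps the
geometric one in the axially symmetric case. (For these two works we rely on
the account in \cite{Zhang}; away from the axis, our argument may have features
in common with them.) Zhang's recent extension \cite{Zhang} to bounded
Lipschitz domains again uses \cite{BKK} and the level set results of
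\cite{KPRann}.

Like the earlier proofs, ours begins with Leray's {\it reductio ad absurdum}
(Section~\ref{sLeray}). This gives flows of vanishing viscosity whose total
head pressures $\Phi_k$ converge to that of an Euler flow, $\Phi$. From
\cite{KPRann,KPRext} we take the guiding idea: in a layer of values of width
$\e$ just below the largest boundary value of $\Phi$, the Dirichlet integral of
$\Phi_k$ should be $O(\e^2)$, and this is too small. We also use two ideas from
earlier work, with proofs included. The Euler pressure is constant on each
$\Gamma_j$ \cite{KaPi,Amick}, and $\Phi_k\to\Phi$ uniformly on almost every
curve of a smooth family \cite{Amick,KPRflux}.

Two devices replace the rest. First, the axis is handled by one integration by
parts in a strip (Theorem~\ref{axis}), with no information on individual stream
lines. This lets us turn a truncation of $\Phi_k$ into a compactly supported
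function $\zeta_k$ that is constant near each $\Gamma_j$. Second, we test the
equations with $\zeta_k\w_k$ and with $\nabla\zeta_k$, where $\w_k$ is the part
of the velocity that vanishes on the boundary (Lemma~\ref{key}). No boundary
layer appears, the supremum of $\Phi$ plays no role, and all $\ue_0$ are
treated at once. The results quoted without proof are textbook facts on Sobolev
spaces, linear elliptic estimates, interior regularity, plane topology and the
Leray--Schauder theorem.

\section{Notations and preliminary results}\label{sPre}

We write $B_R=\{|x|<R\}$, $\Omega^R=\Omega\cap B_R$,
$d_j(x)=\dist(x,\Omega_j)$ and $d=\min_jd_j$. Fix $h_0,R_0>0$ so that the sets
$\{d_j\le h_0\}$ are disjoint and lie in $B_{R_0}$, and so that $\{d_j=h\}$ is
a connected $C^1$ surface parallel to $\Gamma_j$ for $0<h\le h_0$. Axially
symmetric functions and sets are also regarded as functions and sets in the
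half-plane $P_+=\{(r,z):r>0\}$.

For a domain $D\subset\R^3$, let $H(D)$ consist of the solenoidal fields in the
closure of $C_0^\infty(D)$ under the norm $\|\nabla\w\|_{L^2}$. Its elements
are extended by zero to $\R^3$. Integration by parts and the inequalities of
Sobolev and Hardy give, for $\w\in H(\Omega)$,
\begin{equation}\label{Hardy}
\|\curl\w\|_{L^2}=\|\nabla\w\|_{L^2},\qquad
\|\w\|_{L^6}+\|\w/d\|_{L^2(\Omega)}\le C\|\nabla\w\|_{L^2}.
\end{equation}

Let $G$ be the group of rotations about the axis. For the last assertion of
Theorem~\ref{main}, add to $G$ the reflections in planes containing the axis.
We call a field $\w$ {\it symmetric} if $\w(Qx)=Q\w(x)$ for all $Q\in G$. In
both parts of the theorem, then, the data are symmetric and we need a symmetric
solution.

\subsection{Extension of the boundary values}

\begin{lem}\label{ext}
There is a symmetric solenoidal field
$\A\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ with $\A=\mathbf a-\ue_0$ on
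$\partial\Omega$.
\end{lem}

\begin{proof}
Take $x_0\in\Omega_1$ and put
$\mathbf s(x)=-\frac{x-x_0}{4\pi|x-x_0|^3}\sum_j\F_j$. The boundary value equal
to $\mathbf a-\ue_0-\mathbf s$ on $\partial\Omega$ and to zero on
$\partial B_{R_0}$ has zero total flux. So the Stokes problem in $\Omega^{R_0}$
with this boundary value has a solution in
$W^{2,2}(\Omega^{R_0})\subset L^\infty(\Omega^{R_0})$
\cite[Section~IV.6]{Galdi}. Extend it by zero, add $\mathbf s$, and average
over $G$.
\end{proof}

Put $\Ub=\ue_0+\A$. Both $\A$ and $\Ub$ have flux $\F_j$ through $\Gamma_j$.
Hence, if $\varphi\in W^{1,3/2}(\R^3)$ has compact support and equals a
constant $\varphi_j$ on each $\Omega_j$, then
\begin{equation}\label{Gauss}
\int_\Omega\A\cdot\nabla\varphi\,dx=\int_\Omega\Ub\cdot\nabla\varphi\,dx
=\sum_{j=1}^N\F_j\varphi_j .
\end{equation}

\subsection{An interior estimate of the pressure}

\begin{lem}\label{press}
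Let $D\subset\R^3$ be a bounded Lipschitz domain, $\mu>0$ and
$\mathbf g\in W^{1,2}(D)$. Suppose that $\ue\in W^{1,2}(D)$ is solenoidal and
that the functional $\mu\Delta\ue-(\ue\cdot\nabla)\ue+\mathbf g$ vanishes on
$H(D)$. Then it equals $\nabla p$ for some $p\in L^2(D)$, and
$\ue\in W^{3,2}_\loc(D)$, $p\in W^{2,2}_\loc(D)$. For $D'\Subset D$,
\begin{equation}\label{pest}
\|\nabla p\|_{L^{3/2}(D')}\le C(D,D')\bigl(\mu\|\ue\|_{W^{1,2}(D)}
+\|\ue\|_{W^{1,2}(D)}^2+\|\mathbf g\|_{L^2(D)}\bigr).
\end{equation}
\end{lem}

\begin{proof}
The existence of $p$ and the interior regularity are classical
\cite[Sections~IX.1, IX.5]{Galdi}. So is the bound
$\|p\|_{L^2(D)}\le C\|\nabla p\|_{W^{-1,2}(D)}$ for $p$ of mean zero. Thus the
right side of \eqref{pest} controls $\|p\|_{L^2(D)}$. It also controls
$\|\mathbf g-(\ue\cdot\nabla)\ue\|_{L^{3/2}(D)}$. Now apply the interior
$L^{3/2}$ gradient estimate to the equation
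$\Delta p=\dv(\mathbf g-(\ue\cdot\nabla)\ue)$.
\end{proof}

\subsection{Some facts on Sobolev functions and plane topology}

We often use that two Sobolev functions have equal gradients almost everywhere
on the set where they coincide. The indicator function of a set $V$ is denoted
by $1_V$.

\begin{lem}\label{comp}
Let $X\subset\R^2$ be a closed half-plane or a closed strip, and let
$1<q<\infty$. Let $\xi$ be continuous on $X$ and of class $W^{1,q}$ on bounded
parts of $X$. If $V$ is a union of connected components of
$\{x\in X:\xi(x)>0\}$, then $\xi1_V$ has the same regularity as $\xi$, and
$\nabla(\xi1_V)=1_V\nabla\xi$.
\end{lem}

\begin{proof}
For $s>0$, the function $(\xi-s)_+1_V$ coincides near each point of $X$ with
$(\xi-s)_+$ or with $0$. So it is continuous and has gradient
$1_{V\cap\{\xi>s\}}\nabla\xi$. Let $s\to0$.
\end{proof}

From topology we need only the {\it crossing property}: in a closed rectangle,
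a path joining the left and right sides meets every path joining the top and
bottom sides (see, e.g., \cite{Maehara}).

\section{Leray's argument ``reductio ad absurdum''}\label{sLeray}

A {\it weak solution} of \eqref{NS} is a field $\ue\in\Ub+H(\Omega)$ that
satisfies
\begin{equation}\label{weak}
\nu\int_\Omega\nabla\ue\cdot\nabla\bfeta\,dx
+\lambda\int_\Omega(\ue\cdot\nabla)\ue\cdot\bfeta\,dx
=\int_\Omega\fe\cdot\bfeta\,dx
\end{equation}
with $\lambda=1$ for all solenoidal $\bfeta\in C_0^\infty(\Omega)$. In
particular, \eqref{DI} holds and $\ue-\ue_0\in L^6(\Omega)$.

For $R\ge R_0$ and $\lambda\in[0,1]$, let $\mathcal S(R,\lambda)$ be the set of
symmetric $\widehat\w\in H(\Omega^R)$ such that $\ue=\Ub+\widehat\w$ satisfies
\eqref{weak} for all $\bfeta\in H(\Omega^R)$. It suffices to find an integer
$k\ge R_0$ for which
\begin{equation}\label{apriori}
\|\nabla\widehat\w\|_{L^2}\le k\qquad\text{whenever }
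R\ge k,\ \ \lambda\in[0,1],\ \ \widehat\w\in\mathcal S(R,\lambda).
\end{equation}
Indeed, by the Riesz theorem the problem in $\Omega^R$ has the form
$\widehat\w=\w^0+\lambda T(\widehat\w)$, where $\w^0$ is symmetric and $T$
preserves symmetry. The map $T$ is continuous and compact, because
$W^{1,2}(\Omega^R)$ embeds compactly in $L^4(\Omega^R)$. Given \eqref{apriori},
the Leray--Schauder theorem shows that $\mathcal S(R,1)\ne\emptyset$ for all
$R\ge k$. As $R\to\infty$, a sequence of these solutions converges weakly in
$H(\Omega)$ and strongly in $L^4_\loc$. Adding $\Ub$ to the limit gives a
symmetric weak solution of \eqref{NS}.

\begin{lem}\label{Leray}
If \eqref{apriori} fails for every $k$, then the following two statements hold.

\smallskip
{\rm(E)} There are axially symmetric $\ve\in H(\Omega)$ and
$\Phi\in L^3(\R^3)$ such that
\begin{equation}\label{Euler}
\nabla\Phi=\ve\times\ov\in L^{3/2}(\R^3),\qquad \ov=\curl\ve .
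\end{equation}
In particular, $\Phi$ equals a constant $\widehat p_j$ on each $\Omega_j$.

\smallskip
{\rm(E-NS)} In addition, there are positive numbers $R_k\to\infty$,
$\nu_k\to0$, $\kappa_k\to\kappa>0$ and axially symmetric
$\w_k\in H(\Omega^{R_k})$,
$\Phi_k\in L^2(\Omega^{R_k})\cap W^{2,2}_\loc(\Omega^{R_k})$ with these
properties. Put
\[
\Ub_k=\kappa_k\Ub,\qquad \fe_k=\frac{\kappa_k}\nu\,\fe,\qquad
\ue_k=\w_k+\nu_k\Ub_k,\qquad \ov_k=\curl\ue_k .
\]
Then $\ue_k\in W^{3,2}_\loc(\Omega^{R_k})$ and
\begin{gather}
\nu_k\curl\ov_k-\ue_k\times\ov_k+\nabla\Phi_k=\nu_k^2\fe_k
\quad\text{in }\Omega^{R_k},\label{NSk}\\
\|\nabla\w_k\|_{L^2}=1,\qquad \w_k\rightharpoonup\ve\ \text{ in }H(\Omega),
\label{convw}\\
\Phi_k\to\Phi\ \text{ weakly in }W^{1,3/2}_\loc(\Omega)
\text{ and a.e. in }\Omega,\label{convPhi}\\
\kappa\sum_{j=1}^N\F_j\widehat p_j=-1.\label{energy}
\end{gather}
\end{lem}

\begin{proof}
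Choose $R_k\ge k$, $\lambda_k\in[0,1]$ and
$\widehat\w_k\in\mathcal S(R_k,\lambda_k)$ with
$J_k=\|\nabla\widehat\w_k\|_{L^2}>k$. Put $\w_k=\widehat\w_k/J_k$ and
$\kappa_k=\lambda_k/\nu$. Along a subsequence, $\kappa_k\to\kappa$,
\eqref{convw} holds, and $\w_k\to\ve$ in $L^4_\loc(\R^3)$. Hence
$(\w_k\cdot\nabla)\w_k\rightharpoonup(\ve\cdot\nabla)\ve$ in $L^{3/2}(\R^3)$.
Take $\bfeta=\widehat\w_k$ in \eqref{weak}, integrate by parts and divide by
$J_k^2$:
\begin{align*}
\nu={}&\lambda_k\int_\Omega(\w_k\cdot\nabla)\w_k\cdot\A\,dx\\
&+\frac1{J_k}\int_\Omega\bigl[\lambda_k(\Ub\cdot\nabla)\w_k\cdot\A
-\nu\nabla\A\cdot\nabla\w_k+\fe\cdot\w_k\bigr]dx .
\end{align*}
The last integral is bounded, since $\Ub\in L^\infty$, $\A\in W^{1,2}$ and
$\fe\in L^{6/5}$. As $\A\in L^3$, we obtain
\begin{equation}\label{energy0}
1=\kappa\int_\Omega(\ve\cdot\nabla)\ve\cdot\A\,dx .
\end{equation}
So $\kappa>0$, and we may put $\nu_k=1/(\kappa_kJ_k)\to0$. Then
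$\ue_k=(\Ub+\widehat\w_k)/J_k$. Dividing \eqref{weak} by $\lambda_kJ_k^2$ and
using Lemma~\ref{press}, we get
\begin{equation}\label{NSk0}
-\nu_k\Delta\ue_k+(\ue_k\cdot\nabla)\ue_k+\nabla p_k=\nu_k^2\fe_k
\quad\text{in }\Omega^{R_k}.
\end{equation}
This is \eqref{NSk}, with the stated regularity, for the total head pressure
$\Phi_k=p_k+\frac12|\ue_k|^2$. A rotation about the axis changes neither the
gradient nor the mean of $p_k$, so $p_k$ is axially symmetric.

Passing to the limit in \eqref{NSk0}, we see that $(\ve\cdot\nabla)\ve$ is
orthogonal to all solenoidal $\bfeta\in C_0^\infty(\Omega)$. Take
$\bfeta=\curl(\chi_h\mathbf b)$. Here $\mathbf b\in C_0^\infty(\R^3)$, and
$\chi_h$ is smooth, equals $0$ for $d<h$ and $1$ for $d>2h$, and satisfies
$0\le\chi_h\le1$, $|\nabla\chi_h|\le C/h$. The term containing $\nabla\chi_h$
is at most $C\int_{\{0<d<2h\}}|\ve/d|\,|\nabla\ve|\,dx$, which tends to zero
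with $h$ by \eqref{Hardy}. Thus $(\ve\cdot\nabla)\ve$ is curl-free in all of
$\R^3$. It therefore equals $-\nabla p$, and by the Sobolev inequality we may
take $p\in L^3(\R^3)$. This proves (E) with $\Phi=p+\frac12|\ve|^2$.

Let $\chi\in C_0^\infty(\R^3)$ equal $1$ near the origin. Then
$\nabla\bigl(\chi(x/R)p\bigr)\to\nabla p$ in $L^{3/2}$ as $R\to\infty$. Hence
\eqref{Gauss} gives $\int_\Omega\A\cdot\nabla p\,dx=\sum_j\F_j\widehat p_j$,
and \eqref{energy0} becomes \eqref{energy}.

Finally, \eqref{pest} on each fixed $\Omega^R$ shows that $\nabla\Phi_k$ is
bounded in $L^{3/2}_\loc(\Omega)$. By \eqref{NSk} it tends to $\nabla\Phi$ in
distributions. Add constants so that $\Phi_k$ and $\Phi$ have the same mean on
a fixed ball compactly contained in $\Omega$. Then \eqref{convPhi} holds along
a subsequence.
\end{proof}

\section{Euler equation}\label{sEuler}

This section uses only (E). Double integrals are taken with respect to
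$dr\,dz$. Since $\omega_r=-\partial_zv_\theta$ and
$\omega_z=\partial_rv_\theta+v_\theta/r$, equation \eqref{Euler} gives
\begin{equation}\label{cyl}
\partial_r\Bigl(\Phi-\frac{v_\theta^2}2\Bigr)
=\frac{v_\theta^2}r-v_z\omega_\theta,\qquad
\partial_z\Bigl(\Phi-\frac{v_\theta^2}2\Bigr)=v_r\omega_\theta .
\end{equation}
An axially symmetric field satisfies
$v_r^2+v_\theta^2\le r^2|\nabla\ve|^2$. Hence
$|\partial_z\Phi|=|v_r\omega_\theta-v_\theta\omega_r|\le r|\nabla\ve||\ov|$,
and
\begin{equation}\label{L1}
\iint_{P_+}|\partial_z\Phi|<\infty .
\end{equation}

Define the stream function by $\psi(r,z)=\int_0^rs\,v_z(s,z)\,ds$. Then
\begin{equation}\label{psi}
\partial_r\psi=rv_z,\qquad\partial_z\psi=-rv_r,\qquad
|\psi(r,z)|\le Cr^{3/2},
\end{equation}
and so $\psi\in W^{1,6}_\loc(P_+)$. The second identity follows from
$\dv\ve=0$ by mollification. The bound follows from H\"older's inequality,
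because $2\pi\psi$ is the integral of $v_z$ over a disc of radius $r$ and, for
almost all $z$,
\[
\int_{\R^2}|\ve(x_1,x_2,z)|^4\,dx_1dx_2
\le4\int_{\R^3}|\ve|^3|\nabla\ve|\,dx<\infty .
\]

Fix $\chi\in C_0^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For
$\tau>0$ put $\chi_\tau=\chi(\psi/\tau)$. As $\tau\to0$, these functions tend
pointwise to the indicator of the set $Z=\{\psi=0\}\subset P_+$.

The next fact is obtained in \cite{KPRext} from the $W^{2,1}$ regularity of the
pressure. Here is a direct proof.

\begin{lem}\label{zero}
$\partial_z\Phi=0$ almost everywhere on $Z$.
\end{lem}

\begin{proof}
By \eqref{psi}, $v_r=v_z=0$ a.e. on $Z$. Eliminating $\Phi$ from \eqref{cyl},
we get
\[
\frac1r\,\partial_z(v_\theta^2)
=\partial_r(v_r\omega_\theta)+\partial_z(v_z\omega_\theta)
\]
in distributions. The left side and the products $v_r\omega_\theta$,
$v_z\omega_\theta$ lie in $L^{3/2}_\loc(P_+)$. So we may test with
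$\varphi\chi_\tau\in W^{1,3}$, where $\varphi\in C_0^\infty(P_+)$. Since
$v_r\partial_r\chi_\tau+v_z\partial_z\chi_\tau=0$, the result is
\[
\iint\chi_\tau\,\frac\varphi r\,\partial_z(v_\theta^2)
=-\iint\chi_\tau\,\omega_\theta\,(v_r\partial_r\varphi+v_z\partial_z\varphi).
\]
As $\tau\to0$, the right side tends to zero by dominated convergence. Hence
$\partial_z(v_\theta^2)=0$ a.e. on $Z$, and the second equation in \eqref{cyl}
finishes the proof.
\end{proof}

The following theorem contains everything we need to know about the axis. Note
that $\delta$ does not depend on $\rho$.

\begin{theo}\label{axis}
For any $r_0,M>0$ there is $\delta\in(0,r_0/2)$ with the following property. On
the strip $S=(\delta,r_0)\times\R$, no function $\beta\in W^{1,3/2}_\loc(S)$
satisfies both of the conditions

\smallskip
{\rm(a)} $\nabla\beta=m\nabla\Phi$ a.e., for a scalar function $m$ with
$|m|\le M$;

{\rm(b)} for some $\rho>0$, $\beta=1$ when $z\ge\rho$ and $\beta=0$ when
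$z\le-\rho$.
\end{theo}

\begin{proof}
By \eqref{L1}, Lemma~\ref{zero} and dominated convergence, we can fix $\tau$ so
that
\begin{equation}\label{tau}
M\iint_{P_+}\chi_\tau|\partial_z\Phi|<\frac{r_0}2 .
\end{equation}
By \eqref{psi}, there is $\delta\in(0,r_0/2)$ such that $\chi_\tau=1$ for
$r\le2\delta$. Suppose that $\beta$ satisfies (a) and (b), and put
\[
\Lambda(r)=\int_\R\chi_\tau\,\partial_z\beta\,dz,\qquad\delta<r<r_0 .
\]
By (b), $\Lambda=1$ a.e. on $(\delta,2\delta)$. By (a), \eqref{psi} and
\eqref{Euler},
\[
\partial_r\psi\,\partial_z\beta-\partial_z\psi\,\partial_r\beta
=mr\,\ve\cdot\nabla\Phi=0 .
\]
Therefore, for every $\varphi=\varphi(r)\in C_0^\infty(\delta,r_0)$,
\[
\int_\delta^{r_0}\varphi'\Lambda\,dr
=\iint_S\bigl[\partial_r(\varphi\chi_\tau)\,\partial_z\beta
-\partial_z(\varphi\chi_\tau)\,\partial_r\beta\bigr]=0 .
\]
The last equality is an integration by parts. It is justified by mollifying
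$\beta$, since $\varphi\chi_\tau\in W^{1,3}_\loc$ and $\nabla\beta=0$ for
$|z|>\rho$. Thus $\Lambda=1$ a.e. on $(\delta,r_0)$, and
\[
\frac{r_0}2<\int_\delta^{r_0}\Lambda\,dr
\le M\iint_{P_+}\chi_\tau|\partial_z\Phi| .
\]
This contradicts \eqref{tau}.
\end{proof}

\section{Obtaining a contradiction}\label{sContr}

Throughout this section (E) and (E-NS) are assumed, and subsequences are not
relabelled. The functions $\ue_k$ and $\Phi_k$ are continuous in
$\Omega^{R_k}$ by the Sobolev embedding.

The plan is as follows. From $\Phi_k$ we build a compactly supported function
that equals $1$ on some $\Omega_j$ and varies only where $\Phi_k$ lies in a
short interval. For a suitable position of the interval, the equations bound
the Dirichlet integral of this function, in the limit $k\to\infty$,
independently of the length of the interval. We then shrink the interval and
use that a $W^{1,2}$ function cannot jump, as in De Giorgi's lemma on
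intermediate values.

\subsection{The head pressure near the boundary and at infinity}

\begin{lem}\label{curves}
For any $\delta,\gamma>0$ there are $h\in(0,h_0)$, $\rho>R_0$ and a subsequence
along which $R_k>\rho$ and
\begin{equation}\label{close}
\begin{array}{ll}
|\Phi_k-\widehat p_j|<\gamma&\text{on }\{d_j=h,\ r\ge\delta\},\quad
j=1,\dots,N,\\[3pt]
|\Phi_k|<\gamma&\text{on }\{|x|=\rho,\ r\ge\delta\}.
\end{array}
\end{equation}
\end{lem}

\begin{proof}
Let $\Sigma$ be one of the surfaces $\{d_j=h\}$, $\{|x|=\rho\}$. Its meridian
is a connected $C^1$ curve in $P_+$, of length bounded below independently of
$h$ and $\rho$. So each point of the meridian with $r\ge\delta$ lies on a
subarc of a fixed length contained in $\{r\ge\delta/2\}$. Let $\varphi$ be
axially symmetric and locally absolutely continuous on the meridian. The
one-dimensional Sobolev inequality on these subarcs gives
\begin{equation}\label{oneD}
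\sup_{\Sigma\cap\{r\ge\delta\}}|\varphi|\le
C_\delta\bigl(\|\nabla\varphi\|_{L^1(\Sigma)}+\|\varphi\|_{L^q(\Sigma)}\bigr),
\qquad q=1\text{ or }3,
\end{equation}
with $C_\delta$ independent of $h$ and $\rho$. For almost all $h$ and $\rho$,
the functions $\Phi$ and $\Phi_k$ are locally absolutely continuous on the
meridians, with derivatives given by their gradients.

By \eqref{Euler} and \eqref{Hardy}, $|\nabla\Phi|/d\in L^1(\Omega)$. Since
$\Phi-\widehat p_j$ vanishes on $\Omega_j$, Hardy's inequality also gives
$(\Phi-\widehat p_j)/d_j\in L^{3/2}(\{0<d_j<h_0\})$. Consequently,
\begin{gather*}
\int_0^{h_0}\Bigl(\sum_j\int_{\{d_j=h\}}
\bigl(|\nabla\Phi|+|\Phi-\widehat p_j|\bigr)dS\Bigr)\frac{dh}h<\infty,\\
\int_{R_0}^\infty\Bigl(\int_{\{|x|=\rho\}}
\bigl(|\nabla\Phi|+|\Phi|^3\bigr)dS\Bigr)\frac{d\rho}\rho<\infty .
\end{gather*}
The measures $dh/h$ and $d\rho/\rho$ are infinite on these intervals. So the
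inner integrals are as small as we wish on sets of positive measure. By
\eqref{oneD}, the inequalities \eqref{close} hold for $\Phi$, with $\gamma/2$
in place of $\gamma$, on a set of pairs $(h,\rho)$ of positive measure.

By \eqref{convPhi}, Fubini's theorem and Fatou's lemma, almost every pair has
two more properties on the union $\Sigma'$ of its $N+1$ surfaces:
$\Phi_k\to\Phi$ a.e. on $\Sigma'$, and
$\liminf_k\int_{\Sigma'}|\nabla\Phi_k|^{3/2}dS<\infty$. Fix a pair with all
three properties, and a subsequence along which these integrals are bounded.
Then the $\Phi_k$ are equicontinuous on compact subarcs of the meridians, so
they converge to $\Phi$ uniformly on $\Sigma'\cap\{r\ge\delta\}$. This gives
\eqref{close} for large $k$.
\end{proof}

\subsection{Construction of the cut-off functions}

Call a pair of real numbers $(c,\sigma)$ {\it admissible} if $c\sigma>0$ and
the interval $I=[c-|\sigma|,c+|\sigma|]$ contains none of the numbers
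$0,\widehat p_1,\dots,\widehat p_N$. For such a pair put
\[
\J=\{j:(\widehat p_j-c)/\sigma>0\}.
\]
These are the indices for which $I$ separates $\widehat p_j$ from $0$.

\begin{lem}\label{cutoff}
Let $(c,\sigma)$ be admissible. There are $h\in(0,h_0)$, $\rho>R_0$ and, along
a subsequence, functions $\zeta_k\in W^{1,2}(\R^3)$ with $0\le\zeta_k\le1$ such
that

\smallskip
{\rm(i)} on $\{d_j\le h\}$, $\zeta_k=1$ if $j\in\J$ and $\zeta_k=0$ if
$j\notin\J$;

{\rm(ii)} $\zeta_k=0$ for $|x|\ge\rho$;

{\rm(iii)} $\Phi_k=c+\sigma\zeta_k$ wherever $0<\zeta_k<1$.
\end{lem}

\begin{proof}
{\sc Step 1.} Fix $r_0>0$ so that every $\Omega_j$ contains a point with
$r>r_0$. Take $\delta$ and $S$ from Theorem~\ref{axis} with $M=1/|\sigma|$. Let
$\gamma$ be the distance from $I$ to $\{0,\widehat p_1,\dots,\widehat p_N\}$,
and take $h$, $\rho$ and the subsequence from Lemma~\ref{curves}. Put
\[
K=\{d\ge h,\ |x|\le\rho\},\qquad
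g(t)=\max\Bigl\{-1,\min\Bigl\{1,\frac{t-c}\sigma\Bigr\}\Bigr\}.
\]
The set $K$ is compact in $\Omega$. We have $g(0)=-1$, while
$g(\widehat p_j)=1$ for $j\in\J$ and $g(\widehat p_j)=-1$ otherwise. On the
half-plane $X=\{(r,z):r\ge\delta\}$ define
\[
\xi_k=\begin{cases}
g(\Phi_k)&\text{on }K,\\
g(\widehat p_j)&\text{on }\{d_j\le h\},\\
-1&\text{on }\{|x|\ge\rho\}.
\end{cases}
\]
By \eqref{close}, $g(\Phi_k)$ equals the prescribed constant near each
interface. So $\xi_k$ is continuous and of class $W^{1,2}$ on bounded parts of
$X$. By \eqref{convPhi}, $\nabla\xi_k$ is bounded in $L^{3/2}(X)$.

\smallskip
{\sc Step 2.} We claim that, for all large $k$, no connected component of
$\{\xi_k>0\}$ meets both of the lines $r=\delta$ and $r=r_0$.

Suppose not. These components are relatively open in $X$, hence path connected.
So, for infinitely many $k$, a path on which $\xi_k>0$ joins the left and right
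sides of the rectangle $[\delta,r_0]\times[-\rho,\rho]$ inside that rectangle.
Let $O_k$ be the component of $\{\xi_k<0\}\cap\overline S$ that contains
$\overline S\cap\{z\ge\rho\}$. By the crossing property, $O_k$ does not meet
$\{z\le-\rho\}$. Hence
\[
\beta_k=-\xi_k1_{O_k}
\]
satisfies condition (b) of Theorem~\ref{axis}. Also $0\le\beta_k\le1$, and
$\nabla\beta_k$ is bounded in $L^{3/2}(S)$ by Lemma~\ref{comp}. A subsequence
therefore converges a.e. to some $\beta\in W^{1,3/2}_\loc(S)$ satisfying (b).

Wherever $0<\beta_k<1$, we have $\beta_k=(c-\Phi_k)/\sigma$. So at almost every
point $\beta$ equals $0$, $1$ or $(c-\Phi)/\sigma$, and $\nabla\beta$ equals
$0$ or $-\nabla\Phi/\sigma$. This is condition (a), and Theorem~\ref{axis} is
contradicted.

\smallskip
{\sc Step 3.} Let $V_k$ be the union of those components of $\{\xi_k>0\}$ that
do not meet the line $r=\delta$. Put $\zeta_k=\xi_k1_{V_k}$ on $X$ and
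$\zeta_k=0$ for $r<\delta$. This function vanishes on the line $r=\delta$, so
Lemma~\ref{comp} gives $\zeta_k\in W^{1,2}(\R^3)$. Properties (ii), (iii), and
(i) for $j\notin\J$, hold by construction.

Let $j\in\J$. The set $\{d_j\le h\}$ is path connected and has a point with
$r>r_0$, and $\xi_k=1$ on its intersection with $X$. By Step~2, it cannot reach
the line $r=\delta$. Hence it lies in one component of $\{\xi_k>0\}$, and by
Step~2 again this component is part of $V_k$. This proves (i).
\end{proof}

\begin{lemr}
We did not distinguish the components $\Gamma_j$ that meet the axis. Step~3
shows that their indices never belong to $\J$. So $\widehat p_j=0$ for them, as
was found in \cite{KPRext}.
\end{lemr}

\subsection{The key estimate}

\begin{lem}\label{key}
Let $(c,\sigma)$ be admissible. There are a number $\mathcal E\in[0,1]$ and a
compactly supported $\zeta\in W^{1,2}(\R^3)$ such that $\zeta=1$ on $\Omega_j$
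for $j\in\J$, $\nabla\zeta=0$ a.e. outside $\{\Phi\in I\}$, and
\begin{equation}\label{keyest}
\int_{\R^3}|\nabla\zeta|^2dx\le-\frac1\sigma\Bigl[\mathcal E
+\kappa\sum_{j\in\J}\F_j\Bigl(\widehat p_j-c-\frac\sigma2\Bigr)\Bigr].
\end{equation}
\end{lem}

\begin{proof}
Take $\zeta_k$ from Lemma~\ref{cutoff}. Its gradient is supported in the
compact set $K=\{d\ge h,\ |x|\le\rho\}\subset\Omega^{R_k}$ and vanishes a.e.
outside $\{0<\zeta_k<1\}$. By (iii),
\begin{equation}\label{chain}
\Phi_k\nabla\zeta_k=\nabla\Bigl(c\zeta_k+\frac\sigma2\zeta_k^2\Bigr),\qquad
\nabla\Phi_k\cdot\nabla\zeta_k=\sigma|\nabla\zeta_k|^2 .
\end{equation}
All integrals below are over $\Omega^\rho$.

\smallskip
{\sc Step 1.} Test \eqref{NSk} with $\zeta_k\w_k$. This field belongs to
$W^{1,2}_0(\Omega^{R_k})$, because $\w_k=\ue_k-\nu_k\Ub_k$ is bounded on $K$.
The term with $\Phi_k$ vanishes: by \eqref{chain} and $\dv\w_k=0$,
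\[
\int\Phi_k\dv(\zeta_k\w_k)\,dx
=\int\w_k\cdot\nabla\Bigl(c\zeta_k+\frac\sigma2\zeta_k^2\Bigr)dx=0 .
\]
For the other terms we use the identities
\begin{gather*}
\ov_k\cdot\curl(\zeta_k\w_k)
=\zeta_k\,\ov_k\cdot\curl\w_k+\nabla\zeta_k\cdot(\w_k\times\ov_k),\\
-(\ue_k\times\ov_k)\cdot\w_k=\nu_k\Ub_k\cdot(\w_k\times\ov_k).
\end{gather*}
After division by $\nu_k$ we obtain
\begin{equation}\label{test1}
\begin{split}
\int\zeta_k\,\ov_k\cdot\curl\w_k\,dx
&+\int(\nabla\zeta_k+\zeta_k\Ub_k)\cdot(\w_k\times\ov_k)\,dx\\
&=\nu_k\int\zeta_k\,\fe_k\cdot\w_k\,dx .
\end{split}
\end{equation}

{\sc Step 2.} Multiply \eqref{NSk} by $\nabla\zeta_k$ and integrate. Now the
viscous term vanishes. Indeed, if $\varphi\in C_0^\infty(\Omega^{R_k})$ equals
$1$ near $K$, this term is
$\nu_k\int_{\R^3}\curl(\varphi\ov_k)\cdot\nabla\zeta_k\,dx=0$. By
\eqref{chain},
\begin{equation}\label{test2}
\begin{split}
\sigma\int|\nabla\zeta_k|^2dx={}&\int\nabla\zeta_k\cdot(\w_k\times\ov_k)\,dx\\
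&+\nu_k\int\nabla\zeta_k\cdot(\Ub_k\times\ov_k+\nu_k\fe_k)\,dx .
\end{split}
\end{equation}
Eliminate $\int\nabla\zeta_k\cdot(\w_k\times\ov_k)\,dx$ between \eqref{test1}
and \eqref{test2}. The fields $\Ub_k$ are bounded in $L^\infty$, the fields
$\ov_k$, $\w_k$, $\fe_k$ are bounded in $L^2(\Omega^\rho)$, and
$\|\ov_k-\curl\w_k\|_{L^2(\Omega)}=O(\nu_k)$. Hence
\begin{equation}\label{ident}
\begin{split}
\sigma\int|\nabla\zeta_k|^2dx&+\int\zeta_k|\curl\w_k|^2dx
+\int\zeta_k\Ub_k\cdot(\w_k\times\ov_k)\,dx\\
&=O(\nu_k)\bigl(1+\|\nabla\zeta_k\|_{L^2}\bigr).
\end{split}
\end{equation}

{\sc Step 3.} The second integral in \eqref{ident} lies in $[0,1]$ by
\eqref{Hardy} and \eqref{convw}, and the third is bounded. So $\zeta_k$ is
bounded in $W^{1,2}(\R^3)$. Pass to a subsequence along which the second
integral tends to some $\mathcal E\in[0,1]$, and $\zeta_k\to\zeta$ weakly in
$W^{1,2}$ and a.e. The limit satisfies (i) and (ii). By (iii) and
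\eqref{convPhi}, $\Phi=c+\sigma\zeta$ a.e. on $\{0<\zeta<1\}$. Therefore
$\nabla\zeta=0$ a.e. outside $\{\Phi\in I\}$, and
\[
\zeta\nabla\Phi=\nabla\Bigl[\zeta\Bigl(\Phi-c-\frac\sigma2\zeta\Bigr)\Bigr].
\]
We have $\zeta_k\Ub_k\to\kappa\zeta\Ub$ in $L^3(\Omega^\rho)$ and
$\w_k\times\ov_k\rightharpoonup\ve\times\ov=\nabla\Phi$ in
$L^{3/2}(\Omega^\rho)$. By \eqref{Gauss}, the third integral in \eqref{ident}
thus tends to
\[
\kappa\int\Ub\cdot\zeta\nabla\Phi\,dx
=\kappa\sum_{j\in\J}\F_j\Bigl(\widehat p_j-c-\frac\sigma2\Bigr).
\]
It follows that $\int|\nabla\zeta_k|^2dx$ converges to the right side of
\eqref{keyest}. Weak lower semicontinuity completes the proof.
\end{proof}

\begin{lem}\label{final}
Conditions {\rm(E)} and {\rm(E-NS)} cannot both hold.
\end{lem}

\begin{proof}
Let $\bar p=\max\{0,\widehat p_1,\dots,\widehat p_N\}$. Take $\e>0$ so small
that $[\bar p-3\e,\bar p)$ contains none of the numbers
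$0,\widehat p_1,\dots,\widehat p_N$. Put $c=\bar p-2\e$. Put $\sigma=\e$ if
$\bar p>0$, and $\sigma=-\e$ if $\bar p=0$. This pair is admissible, with
$I=[\bar p-3\e,\bar p-\e]$. Let $\zeta^\e$ be the function given by
Lemma~\ref{key}.

If $\bar p>0$, then $\J=\{j:\widehat p_j=\bar p\}$, and \eqref{keyest} reads
\[
\|\nabla\zeta^\e\|_{L^2}^2\le-\frac{\mathcal E}\e
-\frac32\,\kappa\sum_{j\in\J}\F_j .
\]
If $\bar p=0$, then $\J=\{j:\widehat p_j\ne0\}$. By \eqref{energy}, this set is
nonempty and \eqref{keyest} reads
\[
\|\nabla\zeta^\e\|_{L^2}^2\le\frac{\mathcal E-1}\e
+\frac52\,\kappa\sum_{j\in\J}\F_j .
\]
In either case $\J$ is nonempty and independent of $\e$, and the first term on
the right is not positive. Since $\zeta^\e$ has compact support, the Sobolev
inequality gives
\begin{equation}\label{bound}
\|\nabla\zeta^\e\|_{L^2(\R^3)}+\|\zeta^\e\|_{L^6(\R^3)}\le C_0,
\end{equation}
with $C_0$ independent of $\e$.

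Fix any $R>R_0$. The indicators of the sets
$E_\e=\{\bar p-3\e\le\Phi\le\bar p-\e\}$ tend to zero pointwise as $\e\to0$.
Hence
\[
\|\nabla\zeta^\e\|_{L^1(B_R)}\le C_0\bigl(\meas(E_\e\cap B_R)\bigr)^{1/2}\to0 .
\]
But $\zeta^\e=1$ on a fixed domain $\Omega_j\subset B_R$. By the Poincar\'e
inequality, $\zeta^\e\to1$ in $L^1(B_R)$. Then \eqref{bound} gives
$\meas B_R\le C_0^6$, which is false for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{Leray} and~\ref{final}, the estimate \eqref{apriori} holds for
some $k$. As shown in Section~\ref{sLeray}, this yields a symmetric weak
solution satisfying \eqref{DI}. The two choices of the group $G$ in
Section~\ref{sPre} give the two assertions of the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amick} C.J. Amick, Existence of solutions to the nonhomogeneous steady
Navier--Stokes equations, {\it Indiana Univ. Math. J.} {\bf 33} (1984),
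817--830.

\bibitem{BKK} J. Bourgain, M.V. Korobkov, J. Kristensen, On the Morse--Sard
property and level sets of Sobolev and BV functions, {\it Rev. Mat. Iberoam.}
{\bf 29} (2013), 1--23.

\bibitem{Finn} R. Finn, On the steady-state solutions of the Navier--Stokes
equations, III, {\it Acta Math.} {\bf 105} (1961), 197--244.

\bibitem{Galdi} G.P. Galdi, {\it An Introduction to the Mathematical Theory of
the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{KaPi} L.V. Kapitanskii, K. Pileckas, On spaces of solenoidal vector
fields and boundary value problems for the Navier--Stokes equations in domains
with noncompact boundaries, {\it Trudy Mat. Inst. Steklov.} {\bf 159} (1983),
5--36.

\bibitem{KLW} M. Korobkov, W. Lyu, S. Weng, On the existence of helical
invariant solutions to steady Navier--Stokes equations, 2022.

\bibitem{KPRflux} M.V. Korobkov, K. Pileckas, R. Russo, On the flux problem in
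the theory of steady Navier--Stokes equations with nonhomogeneous boundary
conditions, {\it Arch. Ration. Mech. Anal.} {\bf 207} (2013), 185--213.

\bibitem{KPRann} M.V. Korobkov, K. Pileckas, R. Russo, Solution of Leray's
problem for stationary Navier--Stokes equations in plane and axially symmetric
spatial domains, {\it Ann. of Math.} {\bf 181} (2015), 769--807.

\bibitem{KPRext} M. Korobkov, K. Pileckas, R. Russo, The existence theorem for
the steady Navier--Stokes problem in exterior axially symmetric 3D domains,
{\it Math. Ann.} {\bf 370} (2018), 727--784. Our comparisons refer to the
preprint arXiv:1403.6921.

\bibitem{KPRbook} M. Korobkov, K. Pileckas, R. Russo, {\it The Steady
Navier--Stokes System. Basics of the Theory and the Leray Problem},
Birkh\"auser, 2024.

\bibitem{Lad} O.A. Ladyzhenskaya, {\it The Mathematical Theory of Viscous
Incompressible Flow}, 2nd ed., Gordon and Breach, 1969.

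\bibitem{Leray} J. Leray, \'Etude de diverses \'equations int\'egrales non
lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, {\it J. Math.
Pures Appl.} {\bf 12} (1933), 1--82.

\bibitem{Maehara} R. Maehara, The Jordan curve theorem via the Brouwer fixed
point theorem, {\it Amer. Math. Monthly} {\bf 91} (1984), 641--643.

\bibitem{Zhang} Z. Zhang, Leray's problem for the stationary Navier--Stokes
equations with low-regularity data in planar and three-dimensional axisymmetric
Lipschitz domains, arXiv:2611.29707 (2026).

\end{thebibliography}

\end{document}
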